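\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\en}{\mathfrak{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\hn}{\mathsf{H}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\re}{Re}


\begin{document}

\title[Atoms and molecules in a strong magnetic field]{The ground state of atoms and molecules\\ in a strong magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

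\begin{abstract}
We determine the ground state of a neutral atom with $N$ electrons in a sufficiently strong homogeneous magnetic field. It is non-degenerate, it has angular momentum $-N(N-1)/2$, and asymptotically the electrons fill the first $N$ orbitals of the lowest Landau level. For molecules we prove in addition that the nuclei lie exactly on one field line, and we compute the bond lengths. The results hold also for positive and singly negative ions. They justify, for fixed $N$, the picture of Cohen, Lodenquai and Ruderman.
\end{abstract}

\maketitle

\section{Introduction and main results}

Much is known about the ground state \emph{energy} of Coulomb systems in limiting regimes, and rather little about the ground state itself. The quantum numbers of an atom and the shape of a molecule are decided by energy differences that are invisible at leading order. In this paper we determine both in the presence of a strong magnetic field.

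The question comes from the physics of neutron star surfaces. Since the work of Cohen, Lodenquai and Ruderman \cite{CLR,Ru} it has been accepted that in a very strong field the $N$ electrons of an atom occupy the Landau orbitals with angular momenta $0,-1,\dots,-(N-1)$, and that molecules are linear chains along the field. The review \cite{Lai} describes this picture and its consequences. Our aim is to derive it from the Schr\"odinger equation.

We consider $N\geq 1$ electrons and $M\geq 1$ nuclei with charges $Z_k>0$ and positions $R_k\in\R^3$. The total nuclear charge is $Z=\sum_k Z_k$. With $A(x)=\frac B2(-x_2,x_1,0)$ and $B>0$ the Hamiltonian is
\begin{equation}\label{eq:ham}
H=\sum_{j=1}^N\Big( (-i\nabla_j+A(x_j))^2+B\sigma_3^{(j)}-\sum_{k=1}^M\frac{Z_k}{|x_j-R_k|}\Big)+\sum_{i<j}\frac1{|x_i-x_j|}
\end{equation}
in $\bigwedge^N L^2(\R^3;\C^2)$. We write $E_B(R)=\inf\spec H$, and $L_3$ for the total orbital angular momentum about the $x_3$-axis. The shape of a molecule is found by minimizing the Born--Oppenheimer energy
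$$
\mathcal E_B(R)=E_B(R)+\sum_{k<l}\frac{Z_kZ_l}{|R_k-R_l|}\,.
$$

The motion along the field will be described by the one-dimensional operator
\begin{equation}\label{eq:delta}
h(n,z)=\sum_{j=1}^n\big(-\partial_{y_j}^2-z\,\delta(y_j)\big)+\sum_{i<j}\delta(y_i-y_j)
\end{equation}
in $L^2(\R^n)$, without symmetry restriction and with form domain $H^1(\R^n)$. Let $\en(n,z)=\inf\spec h(n,z)$ and $\en(0,z)=0$, and abbreviate $h=h(N,Z)$ and $\en=\en(N,Z)$. We assume that the last electron is bound in this model, that is,
\begin{equation}\label{eq:bind}
\en(N,Z)<\en(N-1,Z)\,.
\end{equation}
\emph{This holds whenever $N\leq Z+1$}; see Lemma \ref{lem:basic}. Under \eqref{eq:bind} the operator $h$ has a unique normalized, non-negative ground state $\Phi$. We put
\begin{equation}\label{eq:ab}
a=(\Phi,\delta(y_1)\Phi)\,,\qquad b=(\Phi,\delta(y_1-y_2)\Phi)\,,
\end{equation}
with $b=0$ if $N=1$.

Let $\mu>0$ be the solution of $\mu^2e^\mu=2B$, so that $\mu=\ln B-2\ln\ln B+\ln 2+o(1)$. For a point $x\in\R^3$ we use the coordinates
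\begin{equation}\label{eq:coord}
\zeta=\sqrt{B/2}\,(x_1-ix_2)\in\C\,,\qquad y=\mu x_3\in\R\,,
\end{equation}
and wave functions are rescaled unitarily. The lowest Landau level is the subspace $\LL\subset L^2(\C)$ with orthonormal basis
$$
\varphi_m(\zeta)=(\pi m!)^{-1/2}\zeta^me^{-|\zeta|^2/2}\,,\qquad m=0,1,2,\dots\,.
$$
The orbital $\varphi_m$ has angular momentum $-m$. The \emph{filled droplet} is the normalized Slater determinant $F_0=\varphi_0\wedge\dots\wedge\varphi_{N-1}$.

Our first result concerns atoms.

\begin{theorem}[Atoms]\label{thm:atom}
Let $M=1$ and $R_1=0$, and assume \eqref{eq:bind}. For all sufficiently large $B$ the number $E_B$ is a simple eigenvalue of $H$, at a distance at least $c\ln B$ from the rest of the spectrum, where $c>0$. In the ground state all spins are down and
$$
L_3=-\tfrac12N(N-1)\,.
$$
As $B\to\infty$, the ground state converges in $L^2$, up to a phase, to $F_0(\zeta_1,\dots,\zeta_N)\,\Phi(y_1,\dots,y_N)$, and
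$$
E_B=\en\,\mu^2+\nu\mu+o(\mu)
$$
with the constant $\nu$ from \eqref{eq:w}.
\end{theorem}

For molecules we also find the positions of the nuclei. For $t\in\R^M$ let
$$
\mathcal I(t)=\sum_{k<l}Z_kZ_l\Big(|t_k-t_l|+\frac1{|t_k-t_l|}\Big)\,.
$$

\begin{theorem}[Molecules]\label{thm:mol}
Let $M\geq2$, let $Z_1,\dots,Z_M$ be positive integers and let $N\leq Z+1$. For all sufficiently large $B$ the function $\mathcal E_B$ attains its minimum, and in every minimizing configuration all nuclei lie on one line parallel to the field.

Translate such a configuration so that $\sum_kZ_kR_k=0$. Then $H$ has a non-degenerate ground state, in which all spins are down and $L_3=-\frac12N(N-1)$. Moreover,
$$
\min\mathcal E_B=\en\,(\ln B)^2+\big(\sqrt{Na}\,\min\mathcal I+o(1)\big)(\ln B)^{3/2}\quad\text{as}\quad B\to\infty\,,
$$
and $R_k=(Na)^{-1/2}(\ln B)^{-3/2}\,(0,0,t_k)$, where the distance of $t$ from the set of minimizers of $\mathcal I$ tends to zero.
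\end{theorem}

Both theorems rest on the following inequality, which contains no small parameter.

\begin{theorem}[Filled droplet]\label{thm:droplet}
Let $\beta\geq0$ and $\alpha\geq(N-\frac12)\beta$, and put
$$
w_{\alpha,\beta}=\alpha\sum_{j}\ln|\zeta_j|^2-\beta\sum_{i<j}\ln|\zeta_i-\zeta_j|^2\,.
$$
Then every normalized $F\in\bigwedge^N\LL$ satisfies
$$
\int_{\C^N}w_{\alpha,\beta}|F|^2\geq\int_{\C^N}w_{\alpha,\beta}|F_0|^2+\frac{\alpha-(N-\frac12)\beta}{N}\,\big(1-|(F_0,F)|^2\big)\,.
$$
\end{theorem}

\begin{remark}
The constant $N-\frac12$ cannot be replaced by any number below $N-1$, as one sees from $\varphi_0\wedge\dots\wedge\varphi_{N-2}\wedge\varphi_m$ with $m\to\infty$. In Theorems \ref{thm:atom} and \ref{thm:mol} the number of electrons and the charges are fixed, and we do not estimate how large $B$ has to be.
\end{remark}

The physics literature supports these statements by variational and Hartree--Fock calculations; see \cite{IS} for atoms and \cite{TL} for molecular ions. On the rigorous side, Avron, Herbst and Simon \cite{AHS} settled the case of the one-electron atom. Lieb, Solovej and Yngvason \cite{LSY} found the leading order of the energy of heavy atoms, and Baumgartner, Solovej and Yngvason \cite{BSY} proved $E_B\sim\en\,(\ln B)^2$ for fixed $N$ and $Z$. At this order all angular momenta below $-N(N-1)/2$ compete on equal terms with $-N(N-1)/2$. Brummelhuis and Duclos \cite{BD} derived finer effective Hamiltonians in each sector of \emph{fixed} angular momentum. The implicit scale $\mu$ and, in essence, our effective operator in such a sector are found in their work. To identify the ground state one has to compare infinitely many sectors, and as far as we know this has not been done for any $N\geq2$. For the ion $\mathrm H_2^+$ with the nuclei assumed to lie on a field line, the bond length of order $(\ln B)^{-3/2}$ was obtained in \cite{BBDPV}. We know of no earlier proof of alignment for a many-electron molecule.

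Our starting point is the reduction by which Frank and Geisinger \cite{FG}, building on \cite{LSY}, treated the polaron in a strong field. (For recent work on the ground states of that model see \cite{WZ}.) One confines the particles to the lowest Landau level and writes the Coulomb potential as a logarithmically large multiple of a delta function along the field, plus a remainder. In our coordinates,
$$
\frac1{|x|}\approx\mu^2\,\delta(y)-\mu\,\ln|\zeta|^2\,\delta(y)+\mu\,\Pf\frac1{|y|}\,,
$$
where $\Pf$ denotes a finite part. The first term produces \eqref{eq:delta} and fixes the longitudinal state $\Phi$. The second term corresponds to the kernel $K_B$ in \cite[Proposition 2.1]{FG}, where it is estimated as an error. Here it is the main object. Averaged in the state $\Phi$, it gives the transverse potential $w_{Za,b}$.

It is not clear beforehand that the droplet minimizes this potential, since for weak confinement it does not; compare \cite{MYJ}. We do not know $a$ and $b$ explicitly either. However, binding and the virial theorem imply $Za>\frac32(N-1)b$, and $\frac32(N-1)\geq N-\frac12$ for all $N\geq2$. Thus Theorem \ref{thm:droplet} applies to every bound system. For a molecule the transverse potential is an average of translates of $w_{Za,b}$, and this forces the nuclei onto a common line.

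\bigskip

Sections \ref{sec:coulomb} and \ref{sec:oned} collect the estimates on the Coulomb potential and on the one-dimensional operator. Theorem \ref{thm:droplet} is proved in Section \ref{sec:droplet} and Theorem \ref{thm:atom} in Section \ref{sec:atom}. In Section \ref{sec:mol} we deduce Theorem \ref{thm:mol} from Proposition \ref{pro:rigid}, which turns asymptotic alignment into exact alignment and is proved in Section \ref{sec:rigid}.

\bigskip

\emph{Notation.} Constants $C,c>0$ depend only on $N$ and the charges, unless stated otherwise. We write $X[\Psi]$ for the quadratic form of $X$, and $\ln_+=\max\{\ln,0\}$.

\section{Bounds on the Coulomb energy}\label{sec:coulomb}

Let $H^\downarrow$ be the operator in $L^2(\R^{3N})$ obtained from \eqref{eq:ham} by replacing each $\sigma_3^{(j)}$ with $-1$. We use the coordinates \eqref{eq:coord} and denote those of $R_k$ by $(\eta_k,s_k)$. Put
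$$
\eps=2e^{-\mu/2}\,,\qquad v(\zeta,y)=(\eps^2|\zeta|^2+y^2)^{-1/2}\,.
$$
Then $|x|^{-1}=\mu\,v(\zeta,y)$ and
\begin{equation}\label{eq:scaled}
\mu^{-1}H^\downarrow=4\mu\eps^{-2}\NN+\mu p^2+V\,,
\end{equation}
where
$$
V=-\sum_{j,k}Z_k\,v(\zeta_j-\eta_k,y_j-s_k)+\sum_{i<j}v(\zeta_i-\zeta_j,y_i-y_j)\,.
$$
Here $p^2=\sum_jp_j^2$ with $p_j=-i\partial_{y_j}$, and $\NN=\sum_j\NN_j$ with $\NN_j=(D_j^2-2)/4$, where $D_j$ is the magnetic momentum in the variable $\zeta_j$ for field strength $2$. The operator $\NN_j$ has spectrum $\{0,1,2,\dots\}$ and kernel $\LL$. Let $P_j$ project onto this kernel and let $Q_j=1-P_j$. It is convenient to set
$$
\TT=1+p^2+\mu\eps^{-2}\NN\,.
$$

We recall some standard inequalities; those for $\phi$ and $f$ also hold for functions with values in a Hilbert space. Since $\sum_m|\varphi_m|^2=\pi^{-1}$,
\begin{equation}\label{eq:sup}
|\phi(\zeta)|^2\leq\pi^{-1}\|\phi\|^2\qquad\text{for}\ \phi\in\LL\,.
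\end{equation}
Let $\ell(\zeta)=\ln_+|\zeta|^{-2}$. The diamagnetic inequality \cite{LL}, combined with Hardy's inequality in $\R^3$ and Sobolev's inequality in $\R^2$, gives
\begin{equation}\label{eq:hardy}
v(\zeta_j-\xi,y_j-\sigma)^2\leq4(\eps^{-2}D_j^2+p_j^2)\,,\qquad\ell(\zeta_j-\xi)^2\leq C(1+\NN_j)
\end{equation}
for all $\xi\in\C$ and $\sigma\in\R$. Finally, if $f\in H^1(\R)$ and $g=|f|^2$, then
\begin{equation}\label{eq:holder}
g(y)\leq\|f\|\,\|f'\|\,,\qquad|g(y)-g(y')|\leq2|y-y'|^{1/2}\|f\|_{H^1}^2\,.
\end{equation}

Let $u$ stand for $y_j-\sigma$ or $y_i-y_j$. Given $\chi\in H^1(\R^N)$, let $g$ be the density of the variable $u$ with respect to $|\chi|^2$. It is of the form just considered. We define
$$
\delta(u)[\chi]=g(0)\,,\qquad\Pf(u)[\chi]=\int_\R\frac{g(y)-g(0)1_{\{|y|\leq1\}}}{|y|}\,dy\,.
$$
By \eqref{eq:holder}, both forms are bounded by $C(1+p^2)$.

\begin{lemma}\label{lem:coulomb}
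For all $\xi\in\C\setminus\{0\}$, as forms in $L^2(\R^N)$,
\begin{equation}\label{eq:rough}
\pm\big(v(\xi,u)-(\mu-\ln|\xi|^2)_+\,\delta(u)\big)\leq C(1+p^2)\,.
\end{equation}
If $|\xi|^2\leq e^\mu$, then
\begin{equation}\label{eq:fine}
\pm\big(v(\xi,u)-(\mu-\ln|\xi|^2)\,\delta(u)-\Pf(u)\big)\leq C(\eps|\xi|)^{1/2}(1+p^2)\,.
\end{equation}
\end{lemma}

\begin{proof}
Put $r=\eps|\xi|$, so that $\mu-\ln|\xi|^2=2\ln(2/r)$. For $r\geq2$ we have $0\leq v\leq\frac12$, which gives \eqref{eq:rough}. For $r\leq2$ we write
$$
\int_\R v\,g\,dy=g(0)\int_{-1}^1v\,dy+\int_\R v\,\big(g-g(0)1_{\{|y|\leq1\}}\big)\,dy\,.
$$
The first integral on the right side equals $2\ln(2/r)+O(r^2)$. In the second we use $0\leq|y|^{-1}-v\leq\min\{|y|^{-1},r^2|y|^{-3}\}$ and \eqref{eq:holder}. This proves \eqref{eq:fine}, and \eqref{eq:rough} follows.
\end{proof}

\section{The one-dimensional operator}\label{sec:oned}

\subsection{One nucleus}

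Sending one electron far away shows that $\en(n,z)\leq\en(n-1,z)$. Also, $\en(n,0)=0$ and $\en(1,z)=-z^2/4$.

\begin{lemma}\label{lem:basic}
Let $n\geq1$ and $z>0$.
\begin{enumerate}
\item[(a)] If $\en(n,z)<\en(n-1,z)$, then $\en(n,z)$ is a simple, isolated eigenvalue with a non-negative, permutation symmetric eigenfunction. Its one-particle density $\rho$, normalized by $\int\rho=n$, satisfies $\rho(y)\leq\rho(0)$ for all $y$.
\item[(b)] If $n\leq z+1$, then $\en(n,z)<\en(n-1,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose a partition of unity $\sum_{j=0}^n\theta_j^2=1$ with $\sum_j|\nabla\theta_j|^2\leq Cr^{-2}$, such that $\theta_0$ has compact support and $|y_j|\geq r$ on the support of $\theta_j$, $j\geq1$. The IMS formula gives $h(n,z)\geq\en(n-1,z)-Cr^{-2}-C\theta_0^2$. Hence the essential spectrum lies in $[\en(n-1,z),\infty)$, and there is a ground state.

A non-negative ground state $\chi$ solves $-\Delta\chi=\en(n,z)\chi$ in each chamber cut out by the hyperplanes $y_j=0$ and $y_i=y_j$. So in each chamber it is positive or identically zero. If it vanishes in a chamber, then the delta term on each face of that chamber drops out of the equation. Thus $\chi$ is analytic across the face and vanishes in the adjacent chamber too. Therefore $\chi>0$ almost everywhere. The positive and negative parts of a real ground state are again ground states or zero, so every real ground state has one sign. This implies simplicity and symmetry.

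Moving the nucleus from $0$ to $y$ does not change the spectrum, and it changes the expectation in the state $\chi$ by $z(\rho(0)-\rho(y))$. So this number is non-negative.

(b) We use induction on $n$. Let $\rho$ be the density of the ground state with $n-1$ electrons ($\rho=0$ if $n=1$). By taking product states, it suffices to find $f$ with
$$
\int(|f'|^2+\rho|f|^2)\,dy-z|f(0)|^2<0\,.
$$
Let $f_1,f_2\in C_c^\infty(\R)$ be real, with $f_1=1$ near $0$ and $\int\rho f_2<zf_2(0)$. For $f=f_1(\cdot/r)+tf_2$ the left side converges, as $r\to\infty$, to $n-1-z+2t(\int\rho f_2-zf_2(0))+O(t^2)$. This is negative for small $t>0$.
\end{proof}

From now on \eqref{eq:bind} is assumed. The next lemma is the only quantitative information about $\Phi$ that we need. Its proof uses the removal argument of Lieb \cite{Li} with a constant weight.

\begin{lemma}\label{lem:virial}
We have $a>0$ and
$$
\gamma:=Za-(N-\tfrac12)b\ \geq\ 2\big(\en(N-1,Z)-\en(N,Z)\big)>0\,.
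$$
\end{lemma}

\begin{proof}
Let $T=\|\partial_{y_1}\Phi\|^2$. Since the energy is stationary under dilations of $\Phi$,
$$
2T=Za-\tfrac12(N-1)b\,.
$$
Separating off one electron, we find $\en(N,Z)\geq\en(N-1,Z)+T-Za+(N-1)b$. Elimination of $T$ gives
$$
Za-\tfrac32(N-1)b\geq2\big(\en(N-1,Z)-\en(N,Z)\big)\,.
$$
It remains to note that $\frac32(N-1)b\geq(N-\frac12)b\geq0$, also for $N=1$.
\end{proof}

\subsection{Several nuclei}

For $s\in\R^M$ let $h_s$ be obtained from $h$ by replacing $Z\delta(y_j)$ with $\sum_kZ_k\delta(y_j-s_k)$, and let $\en_s=\inf\spec h_s$. We call $s$ \emph{centered} if $\sum_kZ_ks_k=0$, and similarly for $\eta\in\C^M$.

\begin{lemma}\label{lem:hs}
\begin{enumerate}
\item[(a)] $\en_s\geq\en$ for all $s$. If $\en_s\to\en$ along a sequence of centered $s$, then $s\to0$.
\item[(b)] There is an $s_0>0$ such that for $|s|\leq s_0$ the number $\en_s$ is a simple eigenvalue, and $h_s-\en_s\geq c(1-\Pi_s)$, where $\Pi_s$ projects onto the ground state $\Phi_s\geq0$. The function $\Phi_s$ is symmetric, and $\Phi_s\to\Phi$ in $H^1$ as $s\to0$. If $r$ is a form with $\pm r\leq t(1+p^2)$ and $t\leq c$, then
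\begin{equation}\label{eq:pert}
\inf\spec(h_s+r)=\en_s+r[\Phi_s]+O(t^2)\,.
\end{equation}
\item[(c)] For centered $s\to0$,
$$
\en_s=\en+Na\sum_{k<l}Z_kZ_l|s_k-s_l|+o(|s|)\,.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The operator $h_s$ is the convex combination, with weights $Z_k/Z$, of the translates of $h$ by $s_k$. So $\en_s\geq\en$. If $h_s[\chi]\to\en$ for normalized $\chi\geq0$, then by the spectral gap of $h$ the distance of $\chi$ from each of the corresponding translates of $\Phi$ tends to zero. Since $\Phi\in L^2$, this forces $s_k-s_l\to0$.

(b) By \eqref{eq:holder}, $\pm(h_s-h)\leq C|s|^{1/2}(1+p^2)$. All assertions now follow from Lemma \ref{lem:basic}(a) and perturbation theory for forms.

(c) Let $G(y)=\frac12\sum_kZ_k(|y-s_k|-|y|)$. Since $s$ is centered, $G$ vanishes for $|y|\geq|s|$. Also $|G'|\leq Z$ and $G''=\sum_kZ_k\delta_{s_k}-Z\delta_0$. With $\Theta=\exp(-\sum_jG(y_j))$, an integration by parts gives
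$$
\int|\partial_{y_j}(\Theta\chi)|^2=\int\Theta^2\Big(|\partial_{y_j}\chi|^2+\big(G''(y_j)-G'(y_j)^2\big)|\chi|^2\Big)\,.
$$
Hence $(h_s-\en)[\Theta\chi]=(h-\en+r)[\chi]$, where
\begin{align*}
r[\chi]={}&\int(\Theta^2-1)\Big(|\nabla\chi|^2+\Big(\sum_{i<j}\delta(y_i-y_j)-Z\sum_j\delta(y_j)-\en\Big)|\chi|^2\Big)\\
&-\sum_j\int\Theta^2G'(y_j)^2|\chi|^2\,.
\end{align*}
We have $\Theta=1+O(|s|)$ and $\pm r\leq C|s|(1+p^2)$. By \eqref{eq:pert}, $\en_s-\en=r[\Phi]+O(|s|^2)$. Now $\Theta=1$ unless some $|y_j|\leq|s|$. By dominated convergence, only the terms with $\delta(y_j)$ and $G'^2$ contribute to order $|s|$, and
$$
r[\Phi]=Na\Big(2ZG(0)-\int G'^2\,dy\Big)+o(|s|)\,.
$$
Since $-\int G'^2=\int GG''$, the expression in parentheses equals $ZG(0)+\sum_kZ_kG(s_k)=\sum_{k<l}Z_kZ_l|s_k-s_l|$.
\end{proof}

Let $\CC$ be a partition of the $N+M$ particles into non-empty clusters. We denote by $h_s^\CC$ the operator $h_s$ with all interactions between different clusters removed.

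\begin{lemma}\label{lem:split}
Under the assumptions of Theorem \ref{thm:atom} or of Theorem \ref{thm:mol} there is a $\Delta>0$ such that $h_s^\CC\geq\en+\Delta$ for all $s$ and all $\CC$ with at least two clusters.
\end{lemma}

\begin{proof}
Let the clusters contain $n_i$ electrons and nuclear charge $z_i$. As in Lemma \ref{lem:hs}(a), $h_s^\CC\geq\sum_i\en(n_i,z_i)$. There are finitely many partitions, so it suffices to show that this sum exceeds $\en$. For $M=1$ this is \eqref{eq:bind}.

In the molecular case we first show that, if $n_2\leq z_2$,
\begin{equation}\label{eq:merge}
\en(n_1+n_2,z_1+z_2)\leq\en(n_1,z_1)+\en(n_2,z_2)-(z_2-n_2)\rho_1(0)-z_1\rho_2(0)\,.
\end{equation}
Here $\rho_i$ is the density of the ground state of $h(n_i',z_i)$, where $n_i'\leq n_i$ is the smallest number with $\en(n_i',z_i)=\en(n_i,z_i)$, and $\rho_i=0$ if $n_i'=0$. Indeed, the product of these two states has the interaction energy $\int\rho_1\rho_2-z_2\rho_1(0)-z_1\rho_2(0)$, and $\int\rho_1\rho_2\leq n_2\rho_1(0)$ by Lemma \ref{lem:basic}(a).

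The charges are integers and $N\leq Z+1$. Therefore, among two or more clusters there is always one with $n_i\leq z_i$. By \eqref{eq:merge} we can merge it with another one without increasing the sum. So we may assume that there are two clusters and that $n_2\leq z_2$. Then $z_2>0$, since the cluster is not empty. If $z_1=0$, then $n_1\geq1$ and the claim follows from \eqref{eq:bind}. If $z_1>0$ and $n_2\geq1$, then $z_1\rho_2(0)>0$. If $z_1>0$ and $n_2=0$, then $(z_2-n_2)\rho_1(0)>0$. In both cases \eqref{eq:merge} gives strict inequality.
\end{proof}

\section{Proof of Theorem \ref{thm:droplet}}\label{sec:droplet}

We group the fluctuations of the density into collective modes, labeled by the angular momentum they carry. Putting these modes into normal order leaves a non-negative term, which vanishes on the droplet, and a one-body term, which can be computed exactly. This use of density modes is familiar from bosonization \cite{ML}.

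Let $\hn_m=\sum_{k=1}^m1/k$, with $\hn_0=0$. We need the following identity.

\begin{lemma}\label{lem:sum}
For every $m\geq0$,
$$
S_m:=\sum_{k=0}^{m-1}\frac2{(m-k)\,m!\,k!}\iint_{0<u<u'}u^m\,u'^{\,k}\,e^{-u-u'}\,du\,du'=\frac12\,\hn_m\,.
$$
\end{lemma}

\begin{proof}
Since $\frac1{k!}\int_u^\infty u'^{\,k}e^{-u'}du'=e^{-u}\sum_{i\leq k}u^i/i!$, we have
$$
S_m=\sum_{k=0}^{m-1}\frac1{m-k}\sum_{i=0}^k\binom{m+i}i2^{-m-i}=\sum_{i+r=m}\binom{2i+r}i2^{-2i-r}\,\hn_r\,.
$$
Let $0<x<1$ and $q=1-\sqrt{1-x}$. The generating function of the binomial coefficients \cite[(5.72)]{GKP} reads
$$
\sum_{i\geq0}\binom{2i+r}i2^{-2i-r}x^{i+r}=\frac{q^r}{\sqrt{1-x}}\,.
$$
Using $\sum_r\hn_rq^r=-\ln(1-q)/(1-q)$ we obtain
$$
\sum_mS_mx^m=-\frac{\ln\sqrt{1-x}}{1-x}=\frac12\sum_m\hn_mx^m\,.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:droplet}]
Assume first that $F$ is a polynomial times the Gaussian. For $n\geq1$ and $t>0$ let $f_{n,t}(\zeta)=\zeta^n1_{\{|\zeta|^2<t\}}$. For $|\zeta|\neq|\zeta'|$ the Fourier series of the logarithm in the angle can be written as
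\begin{equation}\label{eq:fourier}
-\ln|\zeta-\zeta'|^2=-\ln\max\{|\zeta|^2,|\zeta'|^2\}+\sum_{n\geq1}\int_0^\infty2\re\big(f_{n,t}(\zeta)\overline{f_{n,t}(\zeta')}\big)\frac{dt}{t^{n+1}}\,.
\end{equation}
When this is integrated against $|F|^2$, only finitely many $n$ survive the angular integration. Let $T_{n,t}$ be the compression of $f_{n,t}$ to $\LL$, and let $T_{n,t}^{(j)}$ act on the $j$-th variable. Then
\begin{equation}\label{eq:square}
\sum_{i<j}\int2\re\big(f_{n,t}(\zeta_i)\overline{f_{n,t}(\zeta_j)}\big)|F|^2=\Big\|\sum_jT_{n,t}^{(j)*}F\Big\|^2-\sum_j\big\|T_{n,t}^{(j)*}F\big\|^2\,.
\end{equation}
We have $T_{n,t}^*\varphi_m=0$ for $m<n$, and
$$
T_{n,t}^*\varphi_m=\frac1{\sqrt{m!\,k!}}\Big(\int_0^tu^me^{-u}\,du\Big)\varphi_k\qquad\text{for}\ k=m-n\geq0\,.
$$
Thus $\sum_n\int_0^\infty T_{n,t}T_{n,t}^*\,t^{-n-1}dt$ is diagonal in the basis $(\varphi_m)$. Performing the $t$-integral first, we find that its eigenvalues are the numbers $S_m$ from Lemma \ref{lem:sum}.

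The first term on the right side of \eqref{eq:square} is non-negative. It vanishes for $F=F_0$, because $\sum_jT_{n,t}^{(j)*}$ preserves antisymmetry and lowers the degree, and no non-zero antisymmetric polynomial has smaller degree than that of $F_0$.

The remaining terms of $w_{\alpha,\beta}$ depend only on the moduli $|\zeta_j|$. So their compressions are diagonal in the basis $\varphi_{m_1}\otimes\dots\otimes\varphi_{m_N}$. Let $X_m$ be a random variable with density $u^me^{-u}/m!$, which is the law of $|\zeta|^2$ in the state $\varphi_m$. Then $\mathbb E\ln X_m=\hn_m+\mathbb E\ln X_0$. Put $J(m,m')=\mathbb E\ln\max\{X_m,X'_{m'}\}$ with independent variables. We have shown that
$$
\int w_{\alpha,\beta}|F|^2\geq(F,\mathcal DF)\,,\qquad\text{with equality for}\ F=F_0\,,
$$
where $\mathcal D$ is the diagonal operator with eigenvalues
$$
\mathcal D(m_1,\dots,m_N)=N\alpha\,\mathbb E\ln X_0+\Big(\alpha-\frac\beta2\Big)\sum_j\hn_{m_j}-\beta\sum_{i<j}J(m_i,m_j)\,.
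$$

We can realize $X_m$ as the sum of $X_{m-1}$ and an independent exponential variable. Therefore
$$
J(m,m')-J(m-1,m')\leq\mathbb E\ln X_m-\mathbb E\ln X_{m-1}=\frac1m\,.
$$
Consequently, raising one argument of $\mathcal D$ from $m-1$ to $m$ increases $\mathcal D$ by at least $(\alpha-(N-\frac12)\beta)/m$. A Slater determinant has indices $m_1<\dots<m_N$, so $m_j\geq j-1$, and $m_N\geq N$ unless it is $F_0$. This proves the theorem for polynomials.

For general $F$ we note that $\ln|\zeta_i-\zeta_j|^2\leq\ln4+\ln_+|\zeta_i|^2+\ln_+|\zeta_j|^2$. Hence $w_{\alpha,\beta}\geq-\alpha\sum_j\ell(\zeta_j)-\binom N2\beta\ln4$, and by \eqref{eq:sup} the negative part of $w_{\alpha,\beta}$ is integrable against $|F|^2$. Let $F=\sum_LF^{(L)}$ be the decomposition into components of degree $L$. Since $w_{\alpha,\beta}$ is invariant under a common rotation of all variables, $\int w_{\alpha,\beta}|F|^2=\sum_L\int w_{\alpha,\beta}|F^{(L)}|^2$. Each $F^{(L)}$ is a polynomial times the Gaussian, and the proof is complete.
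\end{proof}

\section{Proof of Theorem \ref{thm:atom}}\label{sec:atom}

The estimates in this section are valid under the assumptions of either Theorem \ref{thm:atom} or Theorem \ref{thm:mol}. We keep the nuclei in general position for later use. Put
$$
K(\eta,s)=\mu^{-1}H^\downarrow-\mu\,\en_s\,,
$$
and let $\lambda_1(\eta,s)\leq\lambda_2(\eta,s)$ be the first two min-max values of this operator on antisymmetric functions. The effective transverse potential and its value in the droplet are
\begin{equation}\label{eq:w}
w=w_{Za,b}-Z\sum_j\Pf(y_j)[\Phi]+\sum_{i<j}\Pf(y_i-y_j)[\Phi]\,,\qquad\nu=\int_{\C^N}w|F_0|^2\,.
\end{equation}
By Theorem \ref{thm:droplet} and Lemma \ref{lem:virial}, for normalized $F\in\bigwedge^N\LL$,
\begin{equation}\label{eq:gap}
\int w|F|^2\geq\nu+\frac\gamma N\big(1-|(F_0,F)|^2\big)\,,\qquad\gamma>0\,.
\end{equation}

\subsection{An a priori bound}

The expansion \eqref{eq:fine} is not uniform in $\xi$, and so it says nothing about electrons far from the axis. We control these by decomposing the particles into clusters on each transverse length scale. As in \cite{BSY}, the transverse coordinates are treated as parameters. Let
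$$
d=\min\big\{\mu,\ \ln_+\big(\diam\{\zeta_1,\dots,\zeta_N,\eta_1,\dots,\eta_M\}\big)^2\big\}\,,\qquad Y=1+\sum_{j,k}\ell(\zeta_j-\eta_k)^2\,,
$$
and $\bar\en_s=\min\{\en_s,\en+\Delta/2\}$. We decrease $s_0$ so that $\bar\en_s=\en_s$ for $|s|\leq s_0$.

\begin{proposition}\label{pro:apriori}
For $B\geq C$, all $\eta$ and $s$, and almost all $\zeta\in\C^N$, we have in $L^2(\R^N)$
\begin{equation}\label{eq:fiber}
\mu p^2+V\geq\mu\,\bar\en_s+c\,d+p^2-CY\,.
\end{equation}
Consequently, in $L^2(\R^{3N})$,
\begin{equation}\label{eq:apriori}
\mu^{-1}H^\downarrow\geq\mu\,\bar\en_s+c\,d+\TT-C\,.
\end{equation}
If $|s|\leq s_0$, the term $c\mu(1-\Pi_s)$ may be added to both right sides.
\end{proposition}

\begin{proof}
For $0\leq\tau\leq\mu$ we join two particles if their transverse coordinates differ by at most $e^{\tau/2}$. Let $\CC(\tau)$ be the partition into connected components. Each component has diameter at most $(N+M)e^{\tau/2}$.

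Consider two particles whose transverse coordinates differ by $\xi\neq0$. Let $\tau'$ be the measure of the set of $\tau$ for which they lie in different components. Then $\tau'\leq\min\{\mu,\ln_+|\xi|^2\}\leq\tau'+C$, and therefore
$$
\mu-\tau'-C\leq(\mu-\ln|\xi|^2)_+\leq\mu-\tau'+\ell(\xi)\,.
$$
We insert this into \eqref{eq:rough}, using the lower bound for repulsive pairs and the upper bound for attractive pairs. By \eqref{eq:holder}, $\ell\,\delta(y_j-s_k)\leq p_j^2+\ell^2/4$. We obtain
$$
\mu p^2+V\geq\mu\,\bar\en_s+X-C(p^2+Y)\,,\qquad X=\int_0^\mu\big(h_s^{\CC(\tau)}-\bar\en_s\big)\,d\tau\,.
$$
Since $h_s^\CC\geq\frac12p^2-C$, we have $p^2\leq2X/\mu+C$. So for large $B$,
$$
\mu p^2+V\geq\mu\,\bar\en_s+\tfrac12X+p^2-CY\,.
$$
Let $\tau_*$ be the measure of the set of $\tau$ for which $\CC(\tau)$ has at least two clusters. Then $\tau_*\geq d-C$, and by Lemma \ref{lem:split},
$$
X\geq(\mu-\tau_*)(h_s-\en_s)+\tfrac12\Delta\,\tau_*\,.
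$$
This proves \eqref{eq:fiber}. For $|s|\leq s_0$ the right side is at least $c\mu(1-\Pi_s)+c\tau_*$ by Lemma \ref{lem:hs}(b). Finally, \eqref{eq:apriori} follows from \eqref{eq:scaled}, since $Y\leq C(1+\NN)$ by \eqref{eq:hardy}.
\end{proof}

We can now dispose of the spin. The operator $H$ preserves the number of up spins. If this number is positive, then $H\geq2B-C\mu^2>B$ for large $B$, by \eqref{eq:apriori}. If it is zero, then $H$ acts as $H^\downarrow$ on antisymmetric functions, and the bottom of its spectrum is at most $0$, as one sees by spreading the electrons out in the lowest Landau level. Hence, for $B\geq C$,
\begin{equation}\label{eq:spin}
E_B(R)=\mu^2\en_s+\mu\,\lambda_1(\eta,s)\,,
\end{equation}
and the spectrum of $H$ below $B$ belongs to states with all spins down.

\subsection{The lower bound}

For $\eta\in\C^M$ let
$$
w_\eta(\zeta)=\sum_k\frac{Z_k}Z\,w(\zeta_1-\eta_k,\dots,\zeta_N-\eta_k)\,.
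$$

\begin{lemma}\label{lem:lower}
Consider a sequence with $B\to\infty$, $s\to0$ and $\eta\to\eta^\infty$. Let $\Psi_B$ be normalized and antisymmetric with $\sup K(\eta,s)[\Psi_B]<\infty$. Then, along a subsequence, $\Psi_B\to F\otimes\Phi$ in $L^2$ for some normalized $F\in\bigwedge^N\LL$, and
$$
\liminf K(\eta,s)[\Psi_B]\geq\int w_{\eta^\infty}|F|^2\,.
$$
\end{lemma}

\begin{proof}
By Proposition \ref{pro:apriori}, $\NN[\Psi_B]\to0$ and $(1-\Pi_s)\Psi_B\to0$. Hence $\Psi_B-F_B\otimes\Phi\to0$ for some $F_B\in\LL^{\otimes N}$. The expectation of $d$ is bounded, so the measures $|F_B|^2d\zeta$ are tight. The restriction from $\LL$ to a disc is a compact operator. Therefore $F_B\to F$ along a subsequence, and $F$ is antisymmetric because $\Phi$ is symmetric. Passing to a further subsequence, we may assume that $\sigma_B(\zeta)=\int|\Psi_B|^2dy$ converges to $|F(\zeta)|^2$ almost everywhere.

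Let $w_B(\zeta)$ be the bottom of the spectrum of $\mu p^2+V-\mu\en_s$ in $L^2(\R^N)$. Then $K(\eta,s)[\Psi_B]\geq\int w_B\sigma_B$. Fix $\zeta$ such that the $\zeta_j$ differ from each other and from the $\eta_k^\infty$. By \eqref{eq:fine},
\begin{equation}\label{eq:expand}
\mu p^2+V-\mu\en_s=\mu(h_s-\en_s)+r+o(1)\,,
\end{equation}
where $o(1)$ is understood relative to $1+p^2$, and
\begin{align*}
r={}&\sum_{j,k}Z_k\big(\ln|\zeta_j-\eta_k|^2\,\delta(y_j-s_k)-\Pf(y_j-s_k)\big)\\
&-\sum_{i<j}\big(\ln|\zeta_i-\zeta_j|^2\,\delta(y_i-y_j)-\Pf(y_i-y_j)\big)\,.
\end{align*}
The forms $r$ are bounded on $H^1$, uniformly along the sequence. Since $\Phi_s\to\Phi$ in $H^1$ and translations are strongly continuous, $r[\Phi_s]\to w_{\eta^\infty}(\zeta)$. So \eqref{eq:pert} with $t=O(\mu^{-1})$ gives $w_B(\zeta)\to w_{\eta^\infty}(\zeta)$.

By \eqref{eq:fiber}, $w_B+CY\geq0$. We have $Y\leq C(1+\NN)$ and $(1+\NN)[\Psi_B-F\otimes\Phi]\to0$. Hence $\int Y\sigma_B-\int Y|F|^2\to0$. By \eqref{eq:sup}, $\int Y|F|^2$ is finite and continuous in $\eta$. Fatou's lemma, applied to $(w_B+CY)\sigma_B$, now gives the claim.
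\end{proof}

\subsection{The upper bound and the gap}

\begin{corollary}\label{cor:aligned}
As $B\to\infty$ and $s\to0$,
$$
\lambda_1(0,s)\to\nu\qquad\text{and}\qquad\liminf\lambda_2(0,s)\geq\nu+\gamma/N\,.
$$
In particular, for large $B$ and small $s$, the number $\lambda_1(0,s)$ is a simple, isolated eigenvalue. Its eigenfunction satisfies $L_3=-N(N-1)/2$ and converges, up to a phase, to $F_0\otimes\Phi$.
\end{corollary}

\begin{proof}
We use the trial function $F_0\otimes\Phi_s$, which lies in the kernel of $\NN$. By \eqref{eq:expand}, $(\mu p^2+V-\mu\en_s)[\Phi_s]\to w(\zeta)$ almost everywhere. By \eqref{eq:rough}, this quantity is bounded in modulus by
$$
C\Big(1+\sum_j\big|\ln|\zeta_j|\big|+\sum_{i<j}\big|\ln|\zeta_i-\zeta_j|\big|\Big)\,.
$$
Dominated convergence gives $\limsup\lambda_1\leq\nu$. Lemma \ref{lem:lower} and \eqref{eq:gap} show that $\lambda_1\to\nu$, and that almost minimizers converge to $F_0\otimes\Phi$ up to phases.

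Next, $\lambda_2$ is at least the infimum of $K(0,s)$ over normalized antisymmetric functions orthogonal to $F_0\otimes\Phi$. Any limit $F\otimes\Phi$ of such functions has $(F_0,F)=0$. So Lemma \ref{lem:lower} and \eqref{eq:gap} give the bound on $\lambda_2$.

Since $L_3$ commutes with $K(0,s)$, the non-degenerate ground state is an eigenfunction of $L_3$. It is eventually not orthogonal to $F_0\otimes\Phi$, and this determines the eigenvalue.
\end{proof}

Theorem \ref{thm:atom} follows from \eqref{eq:spin} and Corollary \ref{cor:aligned} with $M=1$ and $s=0$.

\section{Proof of Theorem \ref{thm:mol}}\label{sec:mol}

By invariance under magnetic translations we may assume that $\eta$ and $s$ are centered. The nuclei then lie on a line parallel to the field if and only if $\eta=0$. According to \eqref{eq:spin},
\begin{equation}\label{eq:bo}
\mu^{-1}\mathcal E_B=\mu\,\en_s+\lambda_1(\eta,s)+U(\eta,s)\,,\qquad U(\eta,s)=\sum_{k<l}Z_kZ_l\,v(\eta_k-\eta_l,s_k-s_l)\,.
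\end{equation}
The results of the previous section will give $\eta\to0$. To conclude that $\eta=0$ we need the following bound, whose proof we postpone.

\begin{proposition}\label{pro:rigid}
There are $c,C>0$ such that for $B\geq C$ and all centered $\eta$ and $s$ with $|\eta|+|s|\leq c$,
$$
\lambda_1(\eta,s)\geq\lambda_1(0,s)+c\,|\eta|^2\,.
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:mol}]
\emph{Existence.} Take $\eta=0$ and $s=\mu^{-1/2}t$ with a fixed, centered $t$ with distinct entries. Lemma \ref{lem:hs}(c) and Corollary \ref{cor:aligned} show that $\mu^{-1}\mathcal E_B\leq\mu\en+C\sqrt\mu$ for this configuration. Consider any configuration satisfying the same bound. By \eqref{eq:apriori},
$$
\mu(\bar\en_s-\en)+c\min\{\mu,\ln_+|\eta|\}+U(\eta,s)\leq C\sqrt\mu\,,
$$
and all three terms are non-negative. The first term and Lemma \ref{lem:hs}(a) show that $s\to0$, uniformly over these configurations. The second gives $|\eta|\leq e^{C\sqrt\mu}$. Since $\eps=2e^{-\mu/2}$, the third then gives $|s_k-s_l|\geq c\mu^{-1/2}$ for $k\neq l$. Thus these configurations lie in a compact set on which no two nuclei coincide. By Hardy's inequality $E_B(R)$ is continuous in $R$, and so the minimum is attained.

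\emph{Alignment.} Let $(\eta,s)$ be a minimizer. The bounds just obtained imply
$$
U(0,s)-U(\eta,s)\leq C\mu^{3/2}\eps^2|\eta|^2=o(1)\min\{1,|\eta|^2\}\,.
$$
Comparing with the configuration $(0,s)$ in \eqref{eq:bo}, we obtain
\begin{equation}\label{eq:compare}
\lambda_1(\eta,s)\leq\lambda_1(0,s)+o(1)\min\{1,|\eta|^2\}\,.
\end{equation}
The right side tends to $\nu$. Hence $\eta$ is bounded, by \eqref{eq:apriori}. If $\eta^\infty$ is a limit point, then Lemma \ref{lem:lower} provides a normalized $F\in\bigwedge^N\LL$ with $\int w_{\eta^\infty}|F|^2\leq\nu$.

Magnetic translations preserve $\LL$. So \eqref{eq:gap} shows that the $k$-th translate of $w$ in $w_{\eta^\infty}$ has expectation at least $\nu$, with equality only if
$$
|F(\zeta)|=|F_0(\zeta_1-\eta_k^\infty,\dots,\zeta_N-\eta_k^\infty)|\,.
$$
Equality must hold for every $k$. Thus all $\eta_k^\infty$ coincide, and by centering they vanish. We have shown that $\eta\to0$. Now Proposition \ref{pro:rigid} and \eqref{eq:compare} give $c|\eta|^2\leq o(1)|\eta|^2$. Therefore $\eta=0$ for all large $B$.

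\emph{The ground state and the bond lengths.} The statements about the ground state follow from Corollary \ref{cor:aligned}. Put $t=\sqrt{Na\mu}\,s$. For $\eta=0$ and $s\to0$, Lemma \ref{lem:hs}(c) and \eqref{eq:bo} give
$$
\mu^{-1}\mathcal E_B=\mu\en+\sqrt{Na\mu}\,(1+o(1))\,\mathcal I(t)+O(1)\,.
$$
This applies to minimizers of $\mathcal E_B$ and to any fixed, centered $t$ with distinct entries. Hence $\mathcal I(t)\to\min\mathcal I$ along minimizers. The sublevel sets of $\mathcal I$ among centered $t$ are compact, so $t$ approaches the set of minimizers. It remains to recall that the third coordinate of $R_k$ is $s_k/\mu$ and that $\mu=\ln B+O(\ln\ln B)$.
\end{proof}

\section{Proof of Proposition \ref{pro:rigid}}\label{sec:rigid}

In this section $o(1)$ refers to the limit $B\to\infty$, $|\eta|+|s|\to0$. Let $\Psi_0$ be the normalized ground state of $K(0,s)$ from Corollary \ref{cor:aligned}, and let
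$$
W=K(\eta,s)-K(0,s)=\sum_{j,k}Z_k\big(v(\zeta_j,y_j-s_k)-v(\zeta_j-\eta_k,y_j-s_k)\big)\,.
$$
We show that the linear part of $W$ cancels asymptotically, while its expectation in $\Psi_0$ is of order $|\eta|^2$ and positive.

\subsection{Cancellation of the linear term}

\begin{lemma}\label{lem:linear}
For centered $\eta$ we have $\pm W\leq o(1)\,|\eta|\,\TT$.
\end{lemma}

\begin{proof}
We identify $\C$ with $\R^2$ and write
$$
W=\sum_{j,k}Z_k\int_0^1\eta_k\cdot(\nabla_\zeta v)(\zeta_j-t\eta_k,y_j-s_k)\,dt\,.
$$
Fix $j$ and let $X=(\nabla_\zeta v)(\zeta_j-\xi,y_j-\sigma)$ with $|\xi|\leq|\eta|$ and $|\sigma|\leq|s|$. Since $\sum_kZ_k\eta_k=0$, it suffices to show that $X[\Psi]$ differs by $o(1)\TT[\Psi]$ from a quantity that does not depend on $\xi$ and $\sigma$.

The function $\nabla_\zeta v=-\eps^2\zeta v^3$ satisfies $|\nabla_\zeta v|\leq\eps v^2$ and
$$
\int_\R\nabla_\zeta v\,dy=-\frac{2\zeta}{|\zeta|^2}\,,\quad\int_\R|\nabla_\zeta v|\,dy=\frac2{|\zeta|}\,,\quad\int_\R|\nabla_\zeta v|\,|y|^{1/2}dy=\frac{C\eps^{1/2}}{|\zeta|^{1/2}}\,.
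$$
On the range of $Q_j$ we have $D_j^2\leq6\NN_j$. So \eqref{eq:hardy} gives $|X|[Q_j\Psi]\leq C\eps\,\TT[\Psi]$.

Let $g(\zeta,y)$ be the density of $(\zeta_j,y_j)$ in the state $P_j\Psi$. Let $n(\zeta)$ be the density of $\zeta_j$ in the state $(1+p_j^2)^{1/2}P_j\Psi$. By \eqref{eq:sup} and \eqref{eq:holder},
$$
\|n\|_1+\|n\|_\infty\leq2\TT[\Psi]\,,\qquad g(\zeta,y)\leq n(\zeta)\,,\qquad|g(\zeta,y)-g(\zeta,0)|\leq2|y|^{1/2}n(\zeta)\,.
$$
It follows that $|X|[P_j\Psi]\leq C\TT[\Psi]$. By the Schwarz inequality the terms mixing $P_j\Psi$ and $Q_j\Psi$ are at most $C\eps^{1/2}\TT[\Psi]$. Moreover,
$$
X[P_j\Psi]=-2\int_\C\frac{\zeta-\xi}{|\zeta-\xi|^2}\,g(\zeta,0)\,d\zeta+O(\eps^{1/2}+|\sigma|^{1/2})\,\TT[\Psi]\,.
$$
The kernel in this integral depends continuously on $\xi$ in $L^1+L^\infty$. So we may set $\xi=0$ at the cost of $o(1)\TT[\Psi]$.
\end{proof}

\subsection{The quadratic term}

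\begin{lemma}\label{lem:quadratic}
For $B\geq C$ and $|\eta|+|s|\leq c$ we have $W[\Psi_0]\geq c\,|\eta|^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:apriori}, $\TT[\Psi_0]\leq C$. Thus \eqref{eq:hardy} gives
\begin{equation}\label{eq:vpsi}
\|v(\zeta_1-\xi,y_1-\sigma)\Psi_0\|\leq C\eps^{-1}\quad\text{for all}\ \xi,\sigma\,,\qquad\|V\Psi_0\|\leq C\eps^{-1}\,.
\end{equation}
The potential $V$ is infinitesimally bounded with respect to the kinetic energy. So $\Psi_0$ lies in the domain of the latter, and the eigenvalue equation yields
\begin{equation}\label{eq:h2}
\|(4\eps^{-2}\NN+p^2)\Psi_0\|\leq C(\eps\mu)^{-1}\,.
\end{equation}

Let $\rho(\zeta,y)$ be the one-particle density of $\Psi_0$. It is radial in $\zeta$, because $\Psi_0$ is an eigenfunction of $L_3$. We claim that it converges uniformly to the density of $F_0\otimes\Phi$. We regard $\Psi_0$ as a function of $(\zeta_1,y_1)$ with values in the $L^2$-space of the other variables. In the variables $(\zeta_1,y_1/\eps)$ the resolvent kernel of the magnetic Laplacian at $-1$ is dominated by the Yukawa potential, which is square integrable. Hence, by \eqref{eq:h2},
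$$
\sup_{\zeta_1,y_1}\|Q_1\Psi_0(\zeta_1,y_1)\|^2\leq C\eps^{-1}\|(1+D_1^2+\eps^2p_1^2)Q_1\Psi_0\|^2\leq C\eps\mu^{-2}\,.
$$
For $\chi=P_1\Psi_0-F_0\otimes\Phi$, with a suitable phase of $\Psi_0$, we use \eqref{eq:sup} and \eqref{eq:holder} to get
$$
\sup_{\zeta_1,y_1}\|\chi(\zeta_1,y_1)\|^2\leq\pi^{-1}\|\chi\|\,\|p_1\chi\|=o(1)\,.
$$
This proves the claim. The limiting density is continuous and equals $a/\pi>0$ at the origin. So $\rho$ is bounded, and $\rho\geq c$ in a fixed neighborhood of the origin.

Let $\phi=v*\rho$. This function is continuous and radial in $\zeta$, and
$$
W[\Psi_0]=\sum_kZ_k\big(\phi(0,s_k)-\phi(\eta_k,s_k)\big)\,.
$$
Since $-(\Delta_\zeta+\eps^2\partial_y^2)v=4\pi\delta$, we have in the sense of distributions
$$
-\Delta_\zeta\phi=4\pi\rho+\eps^2\,v*\partial_y^2\rho\,.
$$
Now $\partial_{y_1}^2|\Psi_0|^2\geq-2|\Psi_0|\,|p_1^2\Psi_0|$. By the Schwarz inequality, \eqref{eq:vpsi} and \eqref{eq:h2},
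$$
\eps^2\,v*\partial_y^2\rho\geq-C\eps^2\cdot\eps^{-1}\cdot(\eps\mu)^{-1}=-C\mu^{-1}\,.
$$
Therefore $-\Delta_\zeta\phi\geq4c$ in a fixed neighborhood of the origin, for large $B$. For each small $y$ the radial function $\phi(\zeta,y)+c|\zeta|^2$ is thus superharmonic in a fixed disc. It follows that $\phi(0,y)-\phi(\zeta,y)\geq c|\zeta|^2$ there, which proves the lemma.
\end{proof}

\subsection{Conclusion}

Write a normalized, antisymmetric $\Psi$ as $t\Psi_0+\chi$ with $\chi\perp\Psi_0$. The gap in Corollary \ref{cor:aligned} and the bound \eqref{eq:apriori} give $(K(0,s)-\lambda_1(0,s))[\chi]\geq c\,\TT[\chi]$. By Lemmas \ref{lem:linear} and \ref{lem:quadratic}, and since $\TT[\Psi_0]\leq C$,
\begin{align*}
\big(K(\eta,s)-\lambda_1(0,s)\big)[\Psi]&\geq c\,\TT[\chi]+c\,|t|^2|\eta|^2-o(1)\,|\eta|\big(\TT[\chi]^{1/2}+\TT[\chi]\big)\\
&\geq\frac c2\,\|\chi\|^2+c\,|t|^2|\eta|^2-o(1)\,|\eta|^2\,.
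\end{align*}
As $|t|^2+\|\chi\|^2=1$ and $|\eta|\leq1$, the right side is at least $\frac c4|\eta|^2$ for large $B$ and small $|\eta|+|s|$. This proves Proposition \ref{pro:rigid}.\qed

\end{document}
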